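\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\ca}{\mathsf{a}}
\newcommand{\MA}{\textsc{Max-Atom}}
\newcommand{\lev}{\mathrm{lev}}

\title{Deciding Termination of One Recursive Clause for Moded Queries:\\
Polynomial Time with Occur Check, Mean-Payoff Games without}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The smallest recursive logic program is a single binary clause. Its termination for one given query is undecidable, whereas the existence of any non-terminating query is decidable. Termination analysis asks a third question: do all queries of a given \emph{mode} terminate? We show that this question is decidable for one binary clause, and we determine its complexity. The answer depends on the occur check. With occur check, the problem is solvable in polynomial time. Without occur check, it is polynomial-time equivalent to solving mean-payoff games, and hence in $\mathrm{NP}\cap\mathrm{coNP}$. Both algorithms also handle classes of queries described by argument filters. With a second clause the problem becomes undecidable.
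\end{abstract}

\noindent\textbf{Keywords:} logic programming, termination, binary clauses, occur check, mean-payoff games

\section{Introduction}\label{sec:intro}

Termination of a logic program is usually studied for a class of queries. The class is given by a \emph{mode}, which says which arguments are ground inputs. Since the problem is undecidable, analyzers combine sufficient criteria for termination \cite{CT99,MB05,SGST09} with sufficient criteria for non-termination \cite{PM06}.

In this paper we ask for an exact method in the basic case of one \emph{binary clause}
\[ \p(s_1,\dots,s_m) \leftarrow \p(t_1,\dots,t_m), \]
which is the counterpart of a single-path while loop. Such a method
\begin{itemize}
\item[(I)] has to treat the infinitely many queries of a mode at once, and
\item[(II)] has to cover unification both with and without occur check, as Prolog systems usually omit the check.
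\end{itemize}

\subsection{The Classical Results for One Binary Clause}

For one \emph{given} query, termination of a binary clause is decidable if the query is ground \cite{SS88} or linear \cite{Dev90}. For arbitrary queries it is undecidable \cite{DLR93}. Whether there is \emph{any} non-terminating query can be decided with weighted graphs \cite{DVB90,Dev90}, whose weights record by how many resolution steps two copies of a variable are apart. Similar counters give a polynomial algorithm for uniform semi-unification \cite{KMNS91}, which tests whether a rewrite rule loops in one step.

These results do not answer the question for modes. A mode constrains only the first atom of a derivation, and this atom may behave differently from all later ones.

\begin{example}\label{ex:run}
Consider the clause
\[ \p(X,\s(Y)) \leftarrow \p(Y,Y). \]
The query $\p(\ca,Z)$ does not terminate, so a ground first argument does not ensure termination. But in every later atom of its derivation, grounding the first argument would make the rest of the derivation finite.
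\end{example}

\begin{example}\label{ex:oc}
For $\p(X,X)\leftarrow \p(Y,\s(Y))$, all queries terminate with occur check. Without occur check, even the ground query $\p(\ca,\ca)$ does not terminate.
\end{example}

\subsection{Exact Termination Analysis for Classes of Queries}

We describe classes of queries by \emph{argument filters} \cite{SGST09}, which generalize modes. Our results are as follows.

\begin{theorem}[Main Theorem]\label{thm:main}
Consider the problem of deciding, for a binary clause and an argument filter $\pi$, whether all $\pi$-ground queries terminate.
\begin{itemize}
\item[(A)] With occur check, it is solvable in polynomial time.
\item[(B)] Without occur check, it is solvable in polynomial time with an oracle for mean-payoff games. In particular, it is in $\mathrm{NP}\cap\mathrm{coNP}$.
\item[(C)] Without occur check, solving mean-payoff games reduces to it in polynomial time. This holds already for a predicate with one input and one output argument, over one binary function symbol and one constant.
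\end{itemize}
\end{theorem}

To our knowledge, no decision procedure for this problem has been given before, and its complexity was unknown. Several ingredients come from earlier work. Replacing an infinite sequence of unification steps by one instantiation with infinite terms, of which the filter selects the finite part, is used in \cite{SGST09} to obtain a sufficient condition. Section~\ref{sec:closure} proves an exact version for one clause. The offsets introduced there are the weights of \cite{Dev90,KMNS91}. Simulating Boolean gates by unification goes back to \cite{DKM84}. Finally, the relation $\sim$ of Section~\ref{sec:closure} is an instance of reachability in bidirected pushdown systems with one counter, which is in PSPACE \cite{GMPSZ22}.

What is new is the analysis of the step \emph{from which on} an equality holds. We show that these thresholds solve a system of max-inequalities, that without occur check arbitrary such systems arise, and that the occur check leaves only easy ones.

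\subsection{Structure of the Paper}

Section~\ref{sec:prelim} contains the preliminaries. In Section~\ref{sec:closure} we turn termination into a path problem for an infinite unification closure. Sections~\ref{sec:without} and~\ref{sec:with} solve this problem without and with occur check, which gives (B) and (A). Section~\ref{sec:lower} proves (C). In Section~\ref{sec:disc} we discuss termination inference and the limits of the result, and we conclude in Section~\ref{sec:concl}.

\section{Preliminaries on Logic Programming and Max-Atoms}\label{sec:prelim}

We fix a signature containing a constant $\ca$, and we treat the predicate $\p$ as a function symbol that occurs only at the root. \emph{Terms} are finite and may contain variables. \emph{Trees} are ground and may be infinite. The $k$-th argument of $u$ is written $u|_k$. All integers in an input are written in binary.

\subsection{Logic Programming}

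Throughout, $H\leftarrow B$ is a clause in which $H$ and $B$ are atoms with predicate $\p$. For a term $t$ and $i\in\N$, let $t_i$ result from replacing every variable $X$ by a new variable $X_i$. We put
\[ E_m=\{B_i=H_{i+1}\mid i<m\}, \qquad E=\textstyle\bigcup_m E_m. \]
A \emph{query} is an atom $Q$ with predicate $\p$ whose variables are distinct from all $X_i$. It has a derivation of length $m+1$ iff $E_m\cup\{Q=H_0\}$ is solvable. Here, solvability refers to finite trees if unification uses the occur check \cite{Apt97}, and to arbitrary trees otherwise \cite{Col82}. The query \emph{terminates} if this system is unsolvable for some $m$.

\begin{definition}[Argument Filter \cite{SGST09}]
An \emph{argument filter} $\pi$ assigns to every symbol $f$, including $\p$, a set $\pi(f)$ of its argument positions. A position in a term or tree is \emph{visible} if the path to it leaves each symbol $f$ through an argument in $\pi(f)$. A query is \emph{$\pi$-ground} if it has no variable at a visible position.
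\end{definition}

A \emph{mode} is a filter that keeps all arguments of all function symbols. Then $\pi(\p)$ is the set of input positions. Other filters express conditions such as ``the first argument is a finite list with arbitrary elements''.

We use the standard facts on unification closure \cite{Huet76}. Given a set of equations, close it under the rules of an equivalence relation and under decomposition of terms with the same root symbol. The closure has a \emph{clash} if it relates terms with different function symbols at the root. Suppose it has no clash. Then every class containing a non-variable term has a well-defined symbol and well-defined argument classes. Unfolding this graph, and mapping the remaining classes to $\ca$, gives a solution in trees, the \emph{canonical solution}. A finite set of equations is solvable in finite trees iff its closure has no clash and the graph is acyclic. In that case the canonical solution is finite.

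\subsection{Max-Atom Systems}

\begin{definition}[\MA]
\MA\ is the problem of deciding whether a finite set of inequalities $z\le\max(x,y)+k$ with $k\in\Z$ has a solution in $\Z$.
\end{definition}

\MA\ is polynomial-time equivalent to determining the winner of a mean-payoff game \cite{MSS04,AM10}. Both problems are in $\mathrm{NP}\cap\mathrm{coNP}$ \cite{ZP96,BNR08}. We therefore work with \MA\ only.

A \emph{bound system} is a finite set of inequalities $x\le\max(e_1,e_2)$, where each $e_j$ is an integer or has the form $y+k$. We allow $e_1=e_2$. A bound $x\le b$ is \emph{derivable} if $b$ is the value of the right-hand side of an inequality for $x$, after replacing its variables by bounds derived before. Let $\mu(x)$ be the infimum of the derivable bounds for $x$, with $\inf\varnothing=\infty$.

\begin{lemma}[Solving Bound Systems]\label{lem:oracle}
If no negative bound is derivable, then $\mu$ is the greatest solution of the system in $\Z\cup\{\infty\}$. It can be computed in polynomial time with an oracle for \MA.
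\end{lemma}

\begin{proof}
Every finite $\mu(x)$ is itself a derivable bound, so $\mu$ is a solution. By induction on derivations, every solution is at most $\mu$.

Let there be $n$ variables, and let $W$ bound the absolute values of the constants. Deriving one bound per variable for as long as possible finds all $x$ with $\mu(x)<\infty$, and shows $\mu(x)\le nW$ for them. Delete the other variables and all inequalities containing them. A solution of the remaining system extends by $\infty$ to a solution of the original one. Hence $\mu(x)\ge b$ iff the remaining system has an integer solution with $x\ge b$.

This is an instance of \MA. We replace each constant $k$ by $x_0+k$ for a new variable $x_0$, and we write $x\ge b$ as $x_0\le x-b$. We replace $z\le\max(x+k,y+l)$ by $z\le\max(x,y')+k$ and $y'\le y+l-k$ with a new variable $y'$. Now binary search yields $\mu(x)$.
\end{proof}

\section{Transforming Derivations into a Unification Closure}\label{sec:closure}

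In Section~\ref{sec:criterion} we characterize termination by the closure of $E$. In Section~\ref{sec:tables} we introduce finite tables to compute with this infinite relation.

\subsection{The Termination Criterion}\label{sec:criterion}

The \emph{nodes} are the occurrences of subterms in $H$ and $B$, where all occurrences of one variable count as one node. Let $n$ be their number. A \emph{function node} is a node that is not a variable. A \emph{configuration} is a pair $(u,i)$ of a node and an \emph{index} $i\in\N$. It stands for $u_i$.

\begin{definition}[Closure, Step]
Let $\sim$ be the least equivalence relation on configurations such that
\begin{itemize}
\item $(B,i)\sim(H,i+1)$ for all $i$, and
\item if $(u,i)\sim(v,j)$ for function nodes $u,v$ with the same root symbol, then $(u|_k,i)\sim(v|_k,j)$ for all $k$.
\end{itemize}
We call $(u,i)\sim(v,j)$ an \emph{equivalence for the pair $(u,v)$} with \emph{offset} $j-i$. If $v$ is a function node with root $f$, this equivalence gives a \emph{step} from $(u,i)$ to $(v|_k,j)$ for each argument $k$. The step is \emph{visible} if $k\in\pi(f)$. A \emph{path} is a sequence of steps. The closure is \emph{cyclic} if a non-empty path leads from a configuration to an equivalent one.
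\end{definition}

By induction on derivations, equivalences can be \emph{shifted upwards}: $(u,i)\sim(v,j)$ implies $(u,i+1)\sim(v,j+1)$. The converse fails.

\begin{example}\label{ex:closure}
In Example~\ref{ex:run}, let $S$ be the node $\s(Y)$. We have $(X,i+1)\sim(Y,i)\sim(S,i+1)$ for all $i$. Thus an infinite path $(X,1),(Y,1),(Y,2),\dots$ starts in $(X,1)$. But $(X,0)$ is equivalent only to itself, and no step starts there.
\end{example}

\begin{theorem}[Termination Criterion]\label{thm:crit}
Without occur check, the following statements are equivalent.
\begin{itemize}
\item[(a)] Some $\pi$-ground query does not terminate.
\item[(b)] $E$ has a solution in which the value of $H_0$ has finitely many visible positions.
\item[(c)] The closure $\sim$ has no clash, and no infinite visible path starts in $(H,0)$.
\end{itemize}
With occur check, (a) holds iff (c) holds and $\sim$ is not cyclic.
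\end{theorem}

\begin{proof}
Let $Q$ be as in (a). A clash in the closure of $E\cup\{Q=H_0\}$ would arise from finitely many equations. So there is none, and this system has a solution. The value of $H_0$ is an instance of $Q$. As $Q$ is $\pi$-ground, this instance has the same visible positions as $Q$, which gives (b).

In any solution, equivalent configurations have the same value. So a solution excludes clashes, and an infinite visible path from $(H,0)$ would give visible positions of every length. Thus (b) implies (c).

Assume (c), and let $\theta$ be the canonical solution of $E$. By K\H{o}nig's lemma, $H_0\theta$ has finitely many visible positions. Replace its maximal subtrees at invisible positions by distinct new variables. This yields a $\pi$-ground query $Q$, and $\theta$ extends to a solution of $E\cup\{Q=H_0\}$. Hence (a) holds.

Now we use the occur check. If (a) holds, then it also holds without occur check, and so (c) holds. Moreover, a cycle would arise from some $E_m$, which would then have no finite solution.

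Conversely, assume (c), let $\sim$ be acyclic, and take $Q$ as above. The closure of each $E_m$ is contained in $\sim$, so its canonical solution $\theta_m$ is finite. The symbols at the finitely many visible positions of $H_0\theta$ are determined by finitely many equivalences, except for the classes that contain only variables. The latter are mapped to $\ca$ by both $\theta$ and $\theta_m$. So for all large $m$, the trees $H_0\theta_m$ and $H_0\theta$ agree at these positions. Then $H_0\theta_m$ is an instance of $Q$, and hence $Q$ does not terminate.
\end{proof}

\subsection{Tables of Offsets}\label{sec:tables}

We write $u\equiv v$ if there is an equivalence for $(u,v)$. By shifting upwards, $\equiv$ is an equivalence relation on nodes.

\begin{definition}[Table, Inference]
A \emph{table} has, for pairs $P=(u,v)$, entries $d_P,c_P$ such that $(u,c_P)\sim(v,c_P+d_P)$. Let $x_P$ be integer unknowns. The \emph{inferences} of the table are
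\[
\begin{array}{l|l|l|l}
\text{premises}&\text{target}&\text{offset }\delta&\text{bound }e\\\hline
\text{none}&(u,u)&0&0\\
\text{none}&(B,H)&1&0\\
(v,u)&(u,v)&-d_{vu}&x_{vu}+d_{vu}\\
(u,w),\,(w,v)&(u,v)&d_{uw}+d_{wv}&\max(x_{uw},\,x_{wv}-d_{uw})\\
(u,v)\text{ with equal root symbols}&(u|_k,v|_k)&d_{uv}&x_{uv}
\end{array}
\]
An inference with target $P$ is \emph{regular} if $\delta=d_P$. Values $x$ for the unknowns \emph{cover} $(u,i)\sim(v,j)$ if $j-i=d_{uv}$ and $i\ge x_{uv}$.
\end{definition}

The inferences mirror the rules that generate $\sim$. Inspecting the five rows, and shifting upwards, gives two properties.
\begin{itemize}
\item[(I1)] Suppose $(u',x_P)\sim(v',x_P+d_P)$ for each premise $P=(u',v')$. Then $(u,e(x))\sim(v,e(x)+\delta)$ for the target $(u,v)$.
\item[(I2)] Suppose $(u,i)\sim(v,j)$ follows by one rule from equivalences covered by $x$. Then the corresponding inference has $\delta=j-i$ and $e(x)\le i$.
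\end{itemize}

\begin{lemma}[Initial Table]\label{lem:init}
In polynomial time one can compute a table with entries for exactly the pairs $u\equiv v$, such that $d_{uu}=c_{uu}=0$. In particular, one can decide whether $\sim$ has a clash.
\end{lemma}

\begin{proof}
Begin with the inferences without premises. As long as there is an inference whose premises have entries and whose target $P$ has none, put $d_P=\delta$ and $c_P=e(c)$. By (I1) the entries are correct. By induction on derivations, every pair $u\equiv v$ receives an entry. Each of the at most $n^2$ new entries at most doubles the largest absolute value in the table. There is a clash iff $u\equiv v$ for two function nodes with different root symbols.
\end{proof}

From now on we assume that there is no clash, since otherwise all queries terminate. A pair of nodes can have equivalences with many offsets. The next notion separates the part of $\sim$ where this happens.

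\begin{definition}[Rigid Configuration]
A configuration is \emph{rigid} if its class does not contain two configurations with the same node. Otherwise it is \emph{loose}. An equivalence is \emph{rigid} if its configurations are.
\end{definition}

For instance, for $\p(X)\leftarrow\p(X)$ all $(X,i)$ are equivalent and hence loose.

\begin{lemma}[Properties of Loose Configurations]\label{lem:loose}
Let $(u,i)$ be loose.
\begin{itemize}
\item[(a)] There is a $c>0$ with $(u,i')\sim(u,i'+c)$ for all $i'\ge i$. So all these $(u,i')$ are loose.
\item[(b)] If $u$ is a function node, then all $(u|_k,i)$ are loose.
\item[(c)] If $u\equiv v$ for a function node $v$, then for each argument $k$ there is a step from $(u,i)$ to a loose configuration of $v|_k$.
\end{itemize}
Moreover, all rigid equivalences for one pair have the same offset, and a derivation of a rigid equivalence contains only rigid equivalences.
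\end{lemma}

\begin{proof}
Let $(u,i)\sim(w,j)\sim(w,j+c)$ with $c>0$. Shifting gives $(u,i+c)\sim(w,j+c)\sim(u,i)$, and further shifting gives (a). Decomposition then gives (b). By (a), $(u,i)$ is equivalent to configurations of $u$ with arbitrarily large indices, and therefore to a configuration of $v$. So (c) follows from (b).

Given two rigid equivalences for $(u,v)$, shift the one with the smaller index of $u$ to the index of the other. Then both right-hand sides lie in one rigid class, so the offsets agree. Finally, symmetry and transitivity stay within one class, and by (b) the premise of a decomposition is rigid if its conclusion is.
\end{proof}

\section{Termination without Occur Check}\label{sec:without}

By Theorem~\ref{thm:crit} we have to search for an infinite visible path. We first compute the rigid equivalences and the loose configurations. Then the search becomes a problem about one counter.

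\subsection{Refining the Table}

The initial table may contain offsets that are valid only for large indices. We correct it in rounds, each consisting of two steps.
\begin{itemize}
\item[\textbf{1.}] Compute the greatest solution $\tau$ of the bound system that consists of $x_P\le c_P$ for all pairs $P$, and of $x_P\le e$ for all \emph{regular} inferences with target $P$.
\item[\textbf{2.}] Update all pairs $P$ simultaneously. If some inference with target $P$ has $e(\tau)<\tau_P$, choose one with least $e(\tau)$ and put $(d_P,c_P):=(\delta,e(\tau))$. Otherwise put $c_P:=\tau_P$.
\end{itemize}
By (I1), every derivable bound $x_{uv}\le b$ in Step~1 satisfies $(u,b)\sim(v,b+d_{uv})$. In particular $b\ge0$, so Lemma~\ref{lem:oracle} applies. By (I1) again, Step~2 yields a table. The values $c_P$ never increase, the entries for $(u,u)$ never change, and the largest absolute value of an offset at most doubles in each round.

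\begin{lemma}[Covering the Rigid Equivalences]\label{lem:rounds}
After $n^2$ rounds and one more execution of Step~1, $\tau$ covers all rigid equivalences.
\end{lemma}

\begin{proof}
Call a round \emph{good} if its solution $\tau$ covers all rigid equivalences. Call $P=(u,v)$ \emph{settled} if $(u,c_P)$ is rigid. By Lemma~\ref{lem:loose}(a), a settled pair remains settled.

Suppose a rigid equivalence for $P=(u,v)$ is covered by $\tau$. Then $(u,\tau_P)$ is rigid, so Step~2 cannot change $d_P$. The equivalence therefore remains covered. Hence all rounds after a good one are good.

Now consider a round that is not good. Choose an uncovered rigid equivalence $(u,i)\sim(v,j)$ with a derivation of least height, and let $P=(u,v)$. Its premises are rigid by Lemma~\ref{lem:loose}, and hence covered. By (I2) there is an inference with target $P$, offset $\delta=j-i$ and $e(\tau)\le i$. If it were regular, then $\tau_P\le i$, and the equivalence would be covered. So $\delta\ne d_P$.

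As rigid equivalences for $P$ have equal offsets, $(u,\tau_P)$ is loose. Thus $P$ was not settled at the start of the round, and $\tau_P>i\ge e(\tau)$. After Step~2 we have $c_P\le i$, so $P$ is settled. Consequently, at most $n^2$ rounds are not good.
\end{proof}

We fix the final table and its solution $\tau$. To find the loose configurations, we use a second bound system with one unknown $y_u$ for each node $u$:
\begin{align}
&y_u\le e(\tau),\qquad y_v\le e(\tau)+\delta &&\text{for each non-regular inference with target }(u,v),\label{eq:1}\\
&y_u\le\max(\tau_{uv},\,y_v-d_{uv}) &&\text{for all }u\equiv v,\label{eq:2}\\
&y_v\le\max(\tau_{uv}+d_{uv},\,y_u+d_{uv}) &&\text{for all }u\equiv v,\label{eq:3}\\
&y_{u|_k}\le y_u &&\text{for all function nodes $u$ and arguments $k$.}\label{eq:4}
\end{align}

\begin{lemma}[Finding the Loose Configurations]\label{lem:rho}
This system has no derivable negative bound. If $\rho$ is its greatest solution, then $(u,i)$ is loose iff $i\ge\rho_u$.
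\end{lemma}

\begin{proof}
We first show by induction that for each derivable bound $y_u\le b$, the pair $(u,b)$ is a loose configuration. For \eqref{eq:1}, (I1) gives an equivalence whose offset differs from that in the table. By Lemma~\ref{lem:rounds} it is not rigid. For \eqref{eq:2} and \eqref{eq:3}, the table relates the new configuration to one that is loose by the induction hypothesis and Lemma~\ref{lem:loose}(a). For \eqref{eq:4} we use Lemma~\ref{lem:loose}(b). This proves the first claim and the ``if'' direction.

Call $(u,i)$ \emph{marked} if $i\ge\rho_u$. We show by induction on derivations that every equivalence is covered by $\tau$ or has two marked sides.

If all premises of the last rule are covered, then (I2) applies. The conclusion is covered if the inference is regular, and its sides are marked by \eqref{eq:1} otherwise. So let some premise have two marked sides. For symmetry there is nothing to show. For decomposition we use \eqref{eq:4}. For transitivity, the other premise either has marked sides as well, or it is covered. In the latter case \eqref{eq:2} or \eqref{eq:3} passes the mark along it.

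A loose $(u,i)$ satisfies $(u,i)\sim(u,i+c)$ with $c>0$. This is not covered, since $d_{uu}=0$. Hence $(u,i)$ is marked.
\end{proof}

\subsection{Searching for Infinite Paths}

A \emph{counter system} on the nodes is a finite set of \emph{moves}. A move from $u$ to $v$ has a guard $g$ and an increment $d$ with $g\ge0$ and $g+d\ge0$. It leads from $(u,i)$ to $(v,i+d)$ for all $i\ge g$.

\begin{lemma}[Infinite Runs]\label{lem:counter}
It is decidable in polynomial time whether a counter system has an infinite run from $(H,0)$.
\end{lemma}

\begin{proof}
Runs can be shifted upwards, and an infinite run visits some node twice with non-decreasing index. So an infinite run exists iff there is a \emph{lasso}. This is a run from $(H,0)$ to some $(u,i)$, followed by a non-empty run to $(u,i')$ with $i'\ge i$.

Take a shortest lasso. Suppose a node repeats within its first part, or within its second part before the last configuration. By minimality, the index drops between the two visits. Cutting out this piece and shifting the rest upwards gives a shorter lasso. So both parts have at most $n$ moves.

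By dynamic programming we compute the greatest index $m_u$ with which $u$ is reachable in at most $n$ moves. In the same way we test whether $1$ to $n$ moves lead from $(u,m_u)$ to some $(u,i')$ with $i'\ge m_u$. Keeping only the greatest index for each node and each number of moves is correct, again because runs can be shifted upwards.
\end{proof}

\begin{theorem}[Upper Bound without Occur Check]\label{thm:B}
Without occur check, termination of all $\pi$-ground queries is decidable in polynomial time with an oracle for \MA.
\end{theorem}

\begin{proof}
Compute $d$, $\tau$ and $\rho$ as above. All numbers have polynomial length. Call a node $u$ \emph{open} if there is an infinite sequence of nodes that starts with $u$, in which each node $w$ is followed by $v|_k$ for some function node $v\equiv w$ and some $k\in\pi(\mathrm{root}(v))$. This is a property of a finite graph. We build a counter system with two kinds of moves.
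\begin{itemize}
\item For each function node $v\equiv u$ and each $k\in\pi(\mathrm{root}(v))$, there is a move from $u$ to $v|_k$ with guard $\tau_{uv}$ and increment $d_{uv}$.
\item For each open $u$ with $\rho_u<\infty$, there is a move from $u$ to $u$ with guard $\rho_u$ and increment $0$.
\end{itemize}
We claim that it has an infinite run from $(H,0)$ iff an infinite visible path starts in $(H,0)$.

Take such a path. By Lemma~\ref{lem:rounds}, its steps from rigid configurations are moves of the first kind. If it reaches a loose configuration $(u,i)$, then $u$ is open and $i\ge\rho_u$. So the run can continue forever with a move of the second kind.

Conversely, moves of the first kind are visible steps. If a run uses a move of the second kind, then it has reached a loose configuration of an open node by visible steps. From there, Lemma~\ref{lem:loose}(c) yields an infinite visible path.

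The theorem now follows from Theorem~\ref{thm:crit} and Lemmas~\ref{lem:init} and~\ref{lem:counter}.
\end{proof}

Since $\mathrm{NP}\cap\mathrm{coNP}$ is closed under polynomial-time Turing reductions, this proves part (B) of Theorem~\ref{thm:main}.

\section{Termination with Occur Check}\label{sec:with}

With occur check, we only have to search for paths if $\sim$ is not cyclic. In Section~\ref{sec:cyc} we test this condition and derive a sign restriction from it. In Section~\ref{sec:thr} the restriction replaces the oracle.

\subsection{Detecting Cycles}\label{sec:cyc}

In this section we use the initial table of Lemma~\ref{lem:init}. Call a node \emph{live} if it is open for the filter that keeps all arguments. Cycles and infinite paths only contain live nodes. Liveness is invariant under $\equiv$, and a node with a live argument is live. So the derivation of an equivalence between live nodes involves only live nodes.

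\begin{lemma}[Loose Live Nodes Cause Cycles]\label{lem:cyc}
If an inference whose target consists of live nodes is not regular, then $\sim$ is cyclic.
\end{lemma}

\begin{proof}
Let the target be $(u,v)$. For large $i$, there are equivalences for $(u,v)$ with two offsets at $(u,i)$, so $(u,i)$ is loose. Follow an infinite sequence of nodes that shows that $u$ is live. By Lemma~\ref{lem:loose}(c), each of its nodes has a loose configuration. Some node $w$ occurs twice.

The part between these occurrences, with the offsets of the table, gives a $D\in\Z$ and a non-empty path from $(w,i)$ to $(w,i+D)$ for all large $i$. By Lemma~\ref{lem:loose}(a), there is a $c>0$ with $(w,i)\sim(w,i+c)$ for all large $i$. Starting at a sufficiently large $i$ and repeating the path $c$ times, we reach $(w,i+cD)\sim(w,i)$.
\end{proof}

So we may assume that all these inferences are regular. By induction on derivations, every equivalence for a live pair $(u,v)$ then has offset $d_{uv}$. Choose a representative $\kappa$ in each live $\equiv$-class, and define the \emph{level} $\lev(u,i)=i+d_{u\kappa}$ for $u\equiv\kappa$. Equivalent live configurations have the same level. Conversely, configurations of live nodes $u\equiv v$ with the same, sufficiently large level are equivalent.

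Let $G$ be the graph whose vertices are the live $\equiv$-classes. If a class contains a function node $v$ and $v|_k$ is live, then $G$ has an edge to the class of $v|_k$ with weight $\lev(v|_k,i)-\lev(v,i)$. By the preceding paragraph, this weight depends only on the class and on $k$. Every step changes the level by the weight of its edge, and at large levels all steps along edges exist. Hence $\sim$ is cyclic iff $G$ has a non-empty closed walk of weight $0$.

Call a strongly connected component of $G$ \emph{rising} if all its cycles have positive weight, and \emph{falling} if all have negative weight. Such components have no non-empty closed walk of weight $0$. Any other component has a cycle of weight $0$, or cycles of both signs. In the second case, it has closed walks of both signs through one vertex, and suitable multiples of them add up to weight $0$. Thus $\sim$ is acyclic iff every component is rising or falling. The Bellman--Ford algorithm decides this in polynomial time.

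\subsection{Computing the Thresholds}\label{sec:thr}

Assume that every component is rising or falling. For distinct live nodes $u\equiv v$, the \emph{threshold} $T(u,v)$ is the least level at which $u$ and $v$ have equivalent configurations. It is an integer, and the equivalence persists at all higher levels.

Given values $X(u,v)\in\Z\cup\{\pm\infty\}$ for these pairs, we draw undirected \emph{ties} between live nodes. There is a tie between $B$ and $H$ of value $\lev(B,0)$. For distinct function nodes $u\equiv v$ with $u|_k$ live, there is a tie between $u|_k$ and $v|_k$. Its value is $X(u,v)+w$, where $w$ is the weight of the corresponding edge of $G$.

Let $\Psi(X)(u,v)$ be the minimum, over all chains of ties from $u$ to $v$, of the largest value in the chain. The operator $\Psi$ is monotone and computable in polynomial time. At each level, $\sim$ is the equivalence generated by the pair $B,H$ and by decomposition. This means $\Psi(T)=T$.

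\begin{lemma}[Computing $T$]\label{lem:T}
The thresholds can be computed in polynomial time.
\end{lemma}

\begin{proof}
We treat the components in topological order. Let $S$ be the current component, and let $m\le n^2$ be the number of pairs in its classes. Inserting the known thresholds for earlier components, we regard $\Psi$ as an operator on the pairs of $S$. It has the following property.
\begin{quote}
$(*)$ If $\Psi(X)(P)>\Psi(Y)(P)$, then there are a pair $P'$ of $S$ and an edge of some weight $w$ from the class of $P'$ to that of $P$ such that
\[ X(P')>Y(P'),\qquad \Psi(X)(P)\le X(P')+w,\qquad \Psi(Y)(P)\ge Y(P')+w. \]
\end{quote}
Indeed, take a chain for $P$ that is optimal for $Y$. One of its ties has a value of at least $\Psi(X)(P)$ under $X$, and of at most $\Psi(Y)(P)$ under $Y$. As these two values differ, the tie comes from a pair $P'$ of $S$.

\smallskip\noindent\underline{Case 1: $S$ is rising.}
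Let $X_0=\infty$ and $X_{t+1}=\Psi(X_t)$. This sequence is decreasing and bounded below by $T$. Suppose $X_{m+1}\ne X_m$. Applying $(*)$ repeatedly gives pairs $P_1,\dots,P_{m+1}$ along a walk with weights $w_t$, such that
\[ X_t(P_t)<X_{t-1}(P_t)\quad\text{and}\quad X_{t+1}(P_{t+1})\ge X_t(P_t)+w_t. \]
All $X_t(P_t)$ are finite, and some pair $P$ occurs at times $t<t'$. The closed walk between them has positive weight. So $X_{t'}(P)>X_t(P)$, which is impossible. Hence $X_m$ is a fixed point.

Suppose $X_m(P)>T(P)$ for some $P$. Then $(*)$ can be applied forever to $X=X_m$ and $Y=T$. A repeated pair $P'$ gives $T(P')\ge T(P')+w$ for the positive weight $w$ of a closed walk. This is impossible, so $X_m=T$.

\smallskip\noindent\underline{Case 2: $S$ is falling.}
Let $Y_0=-\infty$ and $Y_{t+1}=\Psi(Y_t)$. This sequence is increasing and bounded above by $T$. If $Y_{m+1}\ne Y_m$, then $(*)$ gives pairs $P_1,\dots,P_{m+1}$ with
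\[ Y_t(P_t)>Y_{t-1}(P_t)\quad\text{and}\quad Y_{t+1}(P_{t+1})\le Y_t(P_t)+w_t. \]
A repeated pair $P$ now gives $Y_{t'}(P)<Y_t(P)$ with $t<t'$, which is impossible. So $Y_m$ is a fixed point.

If $T(P)>Y_m(P)$, we apply $(*)$ forever to $X=T$ and $Y=Y_m$. A repeated pair $P'$ gives $T(P')\le T(P')+w$ with $w<0$. Hence $Y_m=T$.

\smallskip
In total $\Psi$ is applied polynomially often, and each application adds at most one edge weight to a value.
\end{proof}

\begin{theorem}[Upper Bound with Occur Check]\label{thm:A}
With occur check, termination of all $\pi$-ground queries is decidable in polynomial time.
\end{theorem}

\begin{proof}
If $\sim$ has a clash or is cyclic, then all queries terminate. Otherwise, we put $\tau_{uu}=0$ and $\tau_{uv}=T(u,v)-\lev(u,0)$ for distinct live nodes $u\equiv v$. These values cover exactly the equivalences between live configurations. So the visible steps between live configurations are the moves of the first kind in the proof of Theorem~\ref{thm:B}, restricted to live nodes. It remains to apply Lemma~\ref{lem:counter} and Theorem~\ref{thm:crit}.
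\end{proof}

\section{Encoding Mean-Payoff Games in One Clause}\label{sec:lower}

We now show that the oracle in Theorem~\ref{thm:B} is needed. We use only the constant $\ca$ and a binary symbol $\langle\cdot,\cdot\rangle$, and we abbreviate $\langle s_1,\langle s_2,\dots\langle s_r,\ca\rangle\dots\rangle\rangle$ by $[s_1,\dots,s_r]$. The predicate $\p$ has an input and an output argument, in this order.

\subsection{Exponential Delays}

The system $E$ only relates consecutive indices. Nevertheless, it can express delays that are written in binary.

\begin{definition}[Delay System]
A \emph{delay system} is a finite set of equations between terms built from expressions $X^c$, where $X$ is a variable and $c\in\N$. Its \emph{instance $i$} results from replacing each $X^c$ by $X_{i+c}$. A \emph{solution} assigns trees to all $X_i$ such that all instances hold.
\end{definition}

\begin{lemma}[From Delay Systems to Clauses]\label{lem:delay}
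Given a delay system and one of its variables $Q$, one can construct in polynomial time a clause $\p(Q,t')\leftarrow\p(Q',t)$ with the following property. The solutions of its system $E$, restricted to the variables of the delay system, are exactly the solutions of the delay system.
\end{lemma}

\begin{proof}
A \emph{link of length $c$} between terms $s$ and $t$ is the requirement that $s_i=t_{i+c}$ for all $i\in\N$. We use four transformations, where $Z$ is always a new variable.
\begin{itemize}
\item[(i)] Replace $X^0$ by $X$. For $c>0$, replace $X^c$ by $Z$ and add the link $Z_i=X_{i+c}$.
\item[(ii)] Replace an equation $s=t$ by the links $s_i=Z_{i+1}$ and $t_i=Z_{i+1}$.
\item[(iii)] Replace a link $s_i=t_{i+c+c'}$ by $s_i=Z_{i+c}$ and $Z_i=t_{i+c'}$.
\item[(iv)] Replace two links $s_i=t_{i+c}$ and $s'_i=t'_{i+c}$ by $\langle s,s'\rangle_i=\langle t,t'\rangle_{i+c}$.
\end{itemize}
Each of them preserves the solutions on the old variables. For (iii), the new links imply the old one, and a solution of the old link extends by $Z_i:=t_{i+c'}$.

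By (i)--(iii) we obtain polynomially many links whose lengths are powers of two. As long as the greatest length $2^j$ exceeds $1$, we merge all links of this length by (iv), and split the result into two links of length $2^{j-1}$ by (iii). No term is duplicated in this process. Finally we merge all links into one link $t_i=t'_{i+1}$.

Let $Q'$ be a new variable. Besides this link, the system $E$ of the clause only requires $Q'_i=Q_{i+1}$, which does not restrict the other variables.
\end{proof}

\begin{example}
The link $X_i=Y_{i+4}$ first becomes $\langle X,Z\rangle_i=\langle Z,Y\rangle_{i+2}$. Then it becomes
\[ \langle\langle X,Z\rangle,Z'\rangle_i=\langle Z',\langle Z,Y\rangle\rangle_{i+1}. \]
\end{example}

\subsection{The Reduction}

We represent an integer $x$ by the index from which on two sequences of trees agree. A maximum then corresponds to an application of transitivity.

\begin{theorem}[Lower Bound without Occur Check]\label{thm:C}
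From a \MA\ instance one can construct in polynomial time a binary clause with the following property. The instance is satisfiable iff, without occur check, some query with a ground first argument does not terminate.
\end{theorem}

\begin{proof}
Let the instance have $N$ variables, let $W\ge1$ bound the absolute values of its constants, and put $U=(N+1)W+1$.

If the instance is satisfiable, then it has a solution with all values in $\{W+1,\dots,U\}$. (This is the small model property of \cite{BNR08}.) To see it, suppose two consecutive values of a solution differ by more than $W$. Lower all values above the gap by the same amount, such that the gap becomes $W$. Consider an inequality $z\le\max(x,y)+k$. If $z$ is above the gap, then so is $\max(x,y)$, and the inequality is unaffected. If only $\max(x,y)$ is above the gap, then the inequality still holds because $k\ge-W$. After treating all gaps, we translate the solution.

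Our delay system has variables $Q$ and $O$, variables $L_x,R_x$ for each variable $x$ of the instance, and a variable $M_\alpha$ for each inequality $\alpha$. With each $x$ we associate a list of pairs of terms. Every list contains $(Q^0,O^0)$. For each inequality $\alpha$ of the form $z\le\max(x,y)+k$, we add
\[ (L_z^{W+k},\,M_\alpha^0)\ \text{ to the list of $x$},\qquad (M_\alpha^0,\,R_z^{W+k})\ \text{ to the list of $y$}. \]
The delay system consists of $O^0=\langle O^0,O^0\rangle$ and, for each $x$ with list $(s_1,t_1),\dots,(s_r,t_r)$, of
\begin{equation}\label{eq:gate}
L_x^W=[s_1,\dots,s_r],\qquad R_x^W=[t_1,\dots,t_r]
\end{equation}
and
\begin{equation}\label{eq:top}
L_x^U=R_x^U.
\end{equation}
In any solution, all $O_i$ equal the complete infinite binary tree $\Omega$. By Lemma~\ref{lem:delay} and Theorem~\ref{thm:crit}(b), it suffices to show that the instance is satisfiable iff the delay system has a solution in which $Q_0$ is finite.

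\smallskip
First take such a solution. Let $\sigma(x)$ be the least $j\ge W$ such that $L_{x,j'}=R_{x,j'}$ for all $j'\ge j$. It exists by \eqref{eq:top}. If $\sigma(x)=W$, then instance $0$ of \eqref{eq:gate} gives $Q_0=O_0=\Omega$. Hence $\sigma(x)>W$ for all $x$.

Let $\alpha$ be $z\le\max(x,y)+k$, and let $j\ge\max(\sigma(x),\sigma(y))$. Instance $j-W$ of \eqref{eq:gate} for $x$ and for $y$ gives
\[ L_{z,j+k}=M_{\alpha,j-W}=R_{z,j+k}. \]
Thus $\sigma(z)\le\max\bigl(W,\ \max(\sigma(x),\sigma(y))+k\bigr)$. As $\sigma(z)>W$, the assignment $\sigma$ satisfies $\alpha$.

\smallskip
Conversely, let $\sigma$ solve the instance with $W<\sigma(x)\le U$ for all $x$. Put $Q_0=\ca$ and $Q_i=\Omega$ for $i\ge1$. Put $O_i=\Omega$ for all $i$, and $L_{x,j}=R_{x,j}=\ca$ for $j<W$. For $\alpha$ as above and $j\ge W$, let $M_{\alpha,j-W}$ stand for $L_{z,j+k}$ if $j\ge\sigma(x)$, and for $R_{z,j+k}$ otherwise. Now the instances of \eqref{eq:gate} define each $L_{x,j}$ and $R_{x,j}$ with $j\ge W$ by a right-hand side that begins with a function symbol. So they have a unique solution in trees.

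To verify \eqref{eq:top}, we show that $L_{x,j}=R_{x,j}$ whenever $j\ge\sigma(x)$. Call these pairs of trees \emph{active}. It suffices to show that corresponding list entries of an active pair are equal or again active, since then induction on $h$ shows that all active pairs agree up to depth $h$. There are three kinds of entries.
\begin{itemize}
\item The entries $Q_{j-W}$ and $O_{j-W}$ both equal $\Omega$, because $j>W$.
\item The entries $L_{z,j+k}$ and $M_{\alpha,j-W}$ in the list of $x$ are equal, because $j\ge\sigma(x)$.
\item Consider the entries $M_{\alpha,j-W}$ and $R_{z,j+k}$ in the list of $y$, where $j\ge\sigma(y)$. They are equal if $j<\sigma(x)$. Otherwise they are $L_{z,j+k}$ and $R_{z,j+k}$. This pair is active, since $j+k\ge\max(\sigma(x),\sigma(y))+k\ge\sigma(z)$.
\end{itemize}
So we have a solution of the delay system in which $Q_0$ is finite.
\end{proof}

Since \MA\ is equivalent to mean-payoff games, this completes the proof of Theorem~\ref{thm:main}. In the encoding, a cycle of inequalities becomes a cycle of nested terms whose delay is the sum of the constants. The occur check forbids cycles of both signs in one component, and this accounts for the difference between (A) and (C).

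\section{Consequences and Discussion}\label{sec:disc}

\subsection{Termination Inference}

Termination inference \cite{MB05} asks for all modes under which a program terminates. For one binary clause, the exact answer has a simple form.

\begin{corollary}[Optimal Termination Condition]
For every binary clause, either all queries terminate, or there is a set $J$ of argument positions such that all queries of a mode terminate iff the mode has an input position in $J$. The case distinction and the set $J$ can be computed in polynomial time with occur check, and in polynomial time with an oracle for \MA\ without occur check.
\end{corollary}

\begin{proof}
The first case occurs iff $\sim$ has a clash or, with occur check, is cyclic. Otherwise, note that $(H,0)$ is equivalent only to itself. So the visible steps from it lead to the $(H|_k,0)$ with $k\in\pi(\p)$. For a mode, all later steps are visible. By Theorem~\ref{thm:crit} we can take the set $J$ of those $k$ for which an infinite path starts in $(H|_k,0)$. It is found by running our algorithms on the modes with one input position.
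\end{proof}

\subsection{Limitations}

Our results concern classes of queries given by filters. They cannot be extended to arbitrary individual queries, by \cite{DLR93}. Nor can they be extended to two clauses. This follows from the familiar construction of a meta-interpreter, cf.\ \cite{DLPRW96}.

\begin{proposition}[Two Clauses]
For programs of two binary clauses, termination of all queries with a ground first argument is undecidable, with or without occur check.
\end{proposition}

\begin{proof}
Let $\ell_1\to r_1,\dots,\ell_m\to r_m$ be rewrite rules with pairwise disjoint variables, such that all variables of $r_j$ occur in $\ell_j$. It is undecidable whether some ground term has an infinite sequence of rewrite steps at the root. Indeed, the usual encoding of a tape by two lists turns the uniform halting problem for Turing machines \cite{Her69} into this question. Let $\mathit{tab}$ be the term $[\langle\ell_1,r_1\rangle,\dots,\langle\ell_m,r_m\rangle]$, and consider
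\[ \p(\langle\langle C,D\rangle,Z\rangle,\,C)\leftarrow\p(\mathit{tab},D),\qquad\qquad \p(\langle X,Z\rangle,\,C)\leftarrow\p(Z,C). \]
The query $\p([\langle\ca,t\rangle],\ca)$ leads to $\p(\mathit{tab},t)$. From there, the second clause selects a rule and the first clause applies it. So an infinite rewrite sequence from a ground term $t$ yields an infinite derivation.

Conversely, an infinite derivation from a query with a ground first argument uses the first clause infinitely often, as the second one shortens this argument. After the first use, the second argument is ground. Every later use performs a rewrite step at its root.
\end{proof}

Finally, we have not given a polynomial algorithm for the case without occur check. By Theorems~\ref{thm:B} and~\ref{thm:C}, such an algorithm exists iff mean-payoff games can be solved in polynomial time.

\section{Conclusion}\label{sec:concl}

We have shown that termination of one binary clause is decidable for every class of queries given by a mode or an argument filter. The algorithms compute from which step on each equality of the infinite unification problem holds, and then search for an infinite path in a system with one counter. With occur check this takes polynomial time. Without occur check it is exactly as hard as solving mean-payoff games, up to polynomial-time reductions. In both cases, the optimal termination condition of the clause can be computed within the same bound.

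\end{document}
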